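\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\SPACE}{\mathrm{SPACE}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\pfp}{\operatorname{\mathbf{pfp}}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\self}{\mathit{self}}
\newcommand{\level}{\mathit{level}}
\newcommand{\done}{\mathit{done}}
\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}

\title{Counting Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{An Exact Correspondence between\\ Network Algorithms, Logic, and Space}
\titlerunning{Counting Registers}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Distributed register automata model network algorithms whose processes have a
finite-state controller and a fixed number of registers for identifiers.
Bollig, Bouyer, and Reiter proved them equivalent to functional fixpoint logic.
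We refine this equivalence to each individual number of registers. For every
$k\ge2$, an isomorphism-closed property of $n$-node graphs is decided by an
asynchronous automaton with $k$ registers if and only if it is defined by a
formula of width~$k$, if and only if a Turing machine decides it with
$kn\log_2 n+O(n)$ bits of work space. The same holds for all properties of
ordered graphs when processes can read their own identifier for free. For
synchronous automata, the correspondence is exact on graphs with $O(n)$ edges
and holds within a factor of two in general. It fails for $k=1$. As
consequences, every additional register adds expressive power, and the automata
that halt in polynomially many rounds have a logic of their own.
\end{abstract}

\section{Introduction}

This paper asks how much a network algorithm can compute with a given number of
registers per process, and answers in terms of both \emph{logic} and
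\emph{sequential space}.

Descriptive complexity gives such answers at two levels of precision. At the
coarser level, a logic is matched with a complexity class. For instance, partial
fixpoint logic captures PSPACE on ordered structures, by results of Abiteboul and
Vianu~\cite{AV89} and Vardi~\cite{Vardi82}. At the finer level, a syntactic
parameter is matched with a resource bound, as in Immerman's theorem that space
$O(n^k)$ corresponds to uniform sequences of first-order sentences with $k+1$
variables~\cite{Immerman91}.

In distributed computing, logical characterizations were first found for
anonymous finite-state processes, by Hella et al.~\cite{Hella15},
Kuusisto~\cite{Kuusisto13}, and Reiter~\cite{Reiter17}. Building on a model for
rings~\cite{ABG18}, Bollig, Bouyer, and Reiter~\cite{BBR19} extended this line of
work to processes with unique identifiers. In their \emph{distributed register
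automata}, each process has finitely many registers, in which it can copy and
compare identifiers. Their main theorem says that on ordered graphs these automata
are effectively equivalent to \emph{functional fixpoint logic}, the fragment of
partial fixpoint logic that defines only unary functions. This is a result of the
coarser kind. Its translation from logic to automata spends three registers on
each function variable of a fixpoint, and more on node variables, terms, and a
spanning tree. It does not say whether additional registers ever help, and
the authors ask which formulas can be evaluated efficiently.

Space characterizations are known for related models. Guerraoui and
Ruppert~\cite{GR09} showed that their community protocols, whose agents store
boundedly many identifiers and meet in arbitrary pairs, compute the symmetric
predicates in nondeterministic space $O(n\log n)$. Van Emde Boas~\cite{vEB89}
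showed that a pointer machine with $n$ nodes corresponds to space $O(n\log n)$,
and Czerner et al.~\cite{CGHE21} characterized certain anonymous automata on
graphs of bounded degree by nondeterministic linear space. It is therefore
natural to expect that distributed register automata, taken all together,
correspond to space $O(n\log n)$. A bound with an unspecified constant factor,
however, cannot distinguish $k$ registers from $k+1$.

\paragraph{Contributions.}
We determine the constant. A configuration with $k$ registers per node takes
$kn\log n+O(n)$ bits to write down, and we show that an automaton can use all of
them as work space. No register is then left for bookkeeping. Our automata elect
a leader and traverse a spanning tree without storing tree pointers. They also
use the register that distinguishes the nodes from one another as memory, by
permuting its contents across the network. They are moreover
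\emph{asynchronous}: they give the right answer under every fair schedule, not
only in lockstep.

On the logical side, the matching parameter is the \emph{width} of a formula.
It charges one unit for a function that is updated one value at a time, two
units for any other function, and nothing for node and set variables. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $P$ be a graph property closed under isomorphism. The
following conditions are effectively equivalent.
\begin{enumerate}
\item[\textup{(a)}] $P$ is decided by an asynchronous distributed register
  automaton with $k$ registers.
\item[\textup{(b)}] $P$ is defined by a formula of functional fixpoint logic of
  width at most~$k$.
\item[\textup{(c)}] $P$ is decided by a Turing machine with $kn\log n+O(n)$ bits
  of work space.
\end{enumerate}
If the graphs in $P$ have $O(n)$ edges, then ``asynchronous'' can be replaced by
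``synchronous'' in \textup{(a)}. All of this remains true for properties that are
not closed under isomorphism, provided that each node also has its own identifier
in a read-only register that is not counted.
\end{theorem}

Taking the union over $k$ gives the theorem of~\cite{BBR19}, and identifies both
of its sides with $\DSPACE(n\log n)$. We also deduce that the number of registers
induces a strict hierarchy, that the correspondence preserves polynomial time,
and that one function quantifier can replace the order in the logic. The
hypothesis $k\ge2$ is necessary: one register does not even suffice for all
logarithmic-space properties. For synchronous automata on dense graphs we obtain
less than an equivalence. We place their power between $kn\log n+O(n)$ and
$kn\log m+O(n)$ bits, where $m<n^2$ is the number of edges.

Section~\ref{sec:prelim} fixes the conventions on graphs and machines.
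Sections~\ref{sec:automata} and~\ref{sec:logic} describe the automata and the
logic. We prove Theorem~\ref{thm:main} in Section~\ref{sec:translation}, derive
its consequences in Section~\ref{sec:consequences}, and state what remains open
in Section~\ref{sec:conclusion}. The longer proofs are given in full in the
appendices.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two. As in~\cite{BBR19}, a \emph{graph} is finite, simple,
undirected, and connected, its node set is $V=\{0,\dots,n-1\}$ with $n\ge2$, and
its nodes carry labels from a fixed finite set. A node's number is its
\emph{identifier}, and $m$ denotes the number of edges. A \emph{graph property}
is any set of graphs. We call it \emph{invariant} if it is closed under
isomorphism, that is, under renumbering the nodes. We call it \emph{sparse} if
there is a constant $c$ such that all its members satisfy $m\le cn$.

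Our Turing machines are deterministic, and receive the labels and the adjacency
matrix on a read-only tape. Since constant factors matter, we count bits. A
machine has a \emph{main tape} over $\{0,1\}$, initially filled with zeros, and
finitely many \emph{auxiliary tapes} over arbitrary finite alphabets. The class
$\SPACE_k$ consists of the properties decidable with $kn\log n+O(n)$ cells on the
main tape and $O(n)$ cells on the auxiliary tapes. This is the meaning of
condition~(c). Thus $\bigcup_k\SPACE_k=\DSPACE(n\log n)$, where $n$ is the number
of nodes. Head positions can be kept in auxiliary counters, so the main tape can
be divided into several tapes. In claims of effectiveness, the constants in space
bounds and in the definition of sparsity are assumed to be given.

Detecting an infinite loop with a counter would double the space. We use
Sipser's method instead.

\begin{lemma}[Sipser~\cite{Sipser80}]\label{lem:sipser}
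Let $M$ be a machine, possibly with additional read-only data of polynomial size.
Let $s$ and $s'$ be polynomially bounded and computable in space $O(\log n)$.
Whether $M$ accepts within $s$ main cells and $s'$ auxiliary cells can be decided
with $s$ main cells and $O(s'+\log n)$ auxiliary cells, even if $M$ does not halt.
\end{lemma}

\begin{proof}
Let $M$ clear its tapes and rewind its heads before accepting, so that it has a
single accepting configuration, which has no successor. The configurations from
which this one is reached within the bounds form a finite tree. The parent of a
configuration is its successor. Its children are bounded in number, differ from
it only next to the heads, and can be listed in a fixed order. We can therefore
traverse the tree depth first while storing just one configuration, and look for
the initial one. \qed
\end{proof}

\section{Distributed register automata}\label{sec:automata}

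We recall the model of~\cite{BBR19}, restricted to decision problems.

\begin{definition}[Distributed register automaton]
An \emph{automaton with $k$ registers} consists of a finite set of states, a map
from labels to initial states, a set of halting states that each carry an answer
\yes{} or \no{}, and a transition maker. A \emph{local configuration} is a state
together with an identifier for each of the registers $r_1,\dots,r_k$.

The \emph{transition maker} has finitely many inner states and finitely many
inner registers, the latter initially undefined. It reads a nonempty sequence of
local configurations from left to right. At each one, it sees the state and the
order relations among the values in the registers and inner registers. Based on
this and on its inner state, it changes its inner state and copies some of these
values into inner registers. Its last inner state determines a new state and, for
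each register, a defined inner register whose value that register receives.
\end{definition}

Initially, every node is in the state given by its label and holds its own
identifier in all registers. When a node is \emph{activated}, it runs the
transition maker on its own local configuration followed by those of its
neighbors, in ascending order of identifiers, and adopts the result. Nodes in a
halting state never change. Inner registers do not persist between activations
and are not counted. An automaton \emph{with own identifiers} has an additional
register $\self$, also not counted, that is never overwritten.

A \emph{schedule} is an infinite sequence of sets of nodes in which every node
occurs infinitely often. In step $t$, the nodes of the $t$-th set are activated
simultaneously. We cut a schedule into \emph{rounds}, which are consecutive
shortest segments that activate every node. A run is \emph{correct} for $P$ if all
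nodes halt, and all of them answer \yes{} exactly when the graph is in~$P$. An
automaton decides $P$ \emph{synchronously} if on every graph its run under the
schedule $V,V,V,\dots$ is correct. This is the notion of~\cite{BBR19}. It decides
$P$ \emph{asynchronously} if its runs under all schedules are correct. We speak
of synchronous and asynchronous automata accordingly. The second requirement
implies the first.

\medskip
The usual way to remove synchrony is to let each node keep its previous local
configuration for the benefit of slower neighbors~\cite{Awerbuch85,ER20}. This
doubles the registers. The following discipline makes it enough to keep the
previous state.

\begin{definition}[Cautious automaton]
An automaton is \emph{cautious} if it has a set of \emph{writing states} such that
\begin{enumerate}
\item a node changes its registers only when activated in a writing state, and
\item the result of the transition maker does not depend on the register values
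  of neighbors that are in a writing state.
\end{enumerate}
It \emph{announces} $P$ in time $T(n)$ if, in its synchronous run on any graph,
some node halts within $T(n)$ rounds, and every node that halts answers \yes{}
if the graph is in $P$ and \no{} otherwise.
\end{definition}

\begin{lemma}\label{lem:sync}
From a cautious automaton that announces $P$ in time $T(n)$, we can construct an
automaton with the same registers that decides $P$ asynchronously within $T(n)+n$
rounds.
\end{lemma}

\begin{proof}
Each node $v$ stores its current and previous simulated states, and the number
$t(v)$ of steps it has simulated, modulo three. When activated, $v$ does the
following. If a neighbor has halted, $v$ halts with the same answer. Otherwise,
if a neighbor is one step behind, $v$ waits. Otherwise $v$ simulates one step,
and halts if the simulated node does. For this step it uses the current states of
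the neighbors that are level with it, the previous states of those that are one
step ahead, and the actual registers of all of them.

For adjacent nodes that have not halted, the values of $t$ differ by at most one,
so their residues determine the difference. We claim that such a node $v$ holds
its local configuration from time $t(v)$ of the synchronous run. Suppose that $v$
simulates a step while a neighbor $u$ is ahead. If the previous state of $u$ is
not a writing state, then the registers of $u$ still have their old values. If it
is a writing state, their values do not matter. The claim follows by induction,
and hence all answers are right.

Until some node halts, the minimum of $t$ increases in every round. So a node
halts within $T(n)$ rounds, and its answer reaches all nodes within $n$ more. \qed
\end{proof}

The next example elects a leader. It adapts the echo method~\cite{Chang82}, using
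distances modulo three~\cite{Moore59} in place of parent pointers.

\begin{example}[Election with two registers]\label{ex:election}
Register $r_1$ keeps the node's identifier, and $r_2$ holds the smallest
identifier it has adopted. The state contains $\level\in\mathbb Z_3$, initially
$0$, and a flag $\done$, initially false. The synchronous run is divided into
\emph{phases} of three rounds. In the $i$-th round of a phase, each node $v$
applies Rule~$i$. All rules skip neighbors that are in a writing state.
\begin{description}
\item[Rule 1.] If some neighbor $u$ has $u.r_2<v.r_2$, enter a writing state.
\item[Rule 2.] If in a writing state, leave it, and let $u$ be the first neighbor
  with the smallest value of $r_2$. If $u$ exists and $u.r_2<v.r_2$, set
  $v.r_2\gets u.r_2$, $v.\level\gets u.\level+1$, and
  $v.\done\gets\text{false}$.
\item[Rule 3.] If all neighbors $u$ have $u.r_2=v.r_2$, and those with
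  $u.\level=v.\level+1$ are done, set $v.\done\gets\text{true}$.
\end{description}
A node is \emph{elected} when it is done and has $r_1=r_2$. Each rule takes one
scan of the neighbors, and the automaton is cautious. \qed
\end{example}

\begin{lemma}\label{lem:election}
In Example~\ref{ex:election}, node $0$ is elected within $O(n)$ rounds, and no
other node is ever elected. When $0$ is elected, every node is done, has $r_2=0$,
and has its distance from $0$ modulo three as its level.
\end{lemma}

The proof is in Appendix~\ref{app:election}.

\section{Functional fixpoint logic}\label{sec:logic}

The logic has node variables $x$, unary function variables $f$, and set
variables~$X$. Terms are built by applying function variables to a node variable.
Atomic formulas state that a term has a given label, that two terms are adjacent,
that $t<t'$, or that $t\in X$. Formulas are closed under Boolean connectives,
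quantification over nodes, and the \emph{partial fixpoint operator}
\begin{equation}\label{eq:pfp}
  \pfp\bigl[(f_i:\varphi_i)_{1\le i\le\ell},\ (X_j:\theta_j)_{1\le j\le\ell'}\bigr]\,\psi .
  \tag{$*$}
\end{equation}
This operator binds the $f_i$ and $X_j$. It also binds two special node variables
$\vin$ and $\vout$ in the $\varphi_i$, and $\vin$ in the $\theta_j$.

The definitions in brackets determine a sequence of \emph{stages}. In stage~$0$,
each $f_i$ is the identity and each $X_j$ is empty. To obtain the next stage,
evaluate the definitions in the current one. The new value of $f_i(u)$ is the
unique node $v$ such that $\varphi_i$ holds for $(\vin,\vout)=(u,v)$, or $u$ if
there is no unique such node. The new $X_j$ is the set of values of $\vin$ that
satisfy $\theta_j$. Formula~\eqref{eq:pfp} holds if $\psi$ holds in the fixpoint
of this sequence, or in stage~$0$ if there is no fixpoint. A formula without free
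variables \emph{defines} the set of graphs in which it holds.

In~\cite{BBR19}, set variables are abbreviations for function variables. We keep
them primitive because they take less space.

\begin{definition}[Width]
The definition $f_i:\varphi_i$ is \emph{pointwise} if $\varphi_i$ has the form
\[
  \bigl(\mathrm{least}_Z(\vin)\wedge\varphi'\bigr)\ \vee\
  \bigl(\neg\mathrm{least}_Z(\vin)\wedge\vout=f_i(\vin)\bigr),
\]
where $Z$ is a set variable and $\mathrm{least}_Z(\vin)$ is the first-order
formula saying that $\vin$ is the least element of~$Z$. The \emph{cost} of
\eqref{eq:pfp} is the number of its pointwise function definitions plus twice the
number of its other function definitions. The \emph{width} of \eqref{eq:pfp} is
its cost plus the largest width among the $\varphi_i$, the $\theta_j$, and $\psi$.
Atomic formulas have width~$0$, and any other formula has the largest width among
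its immediate subformulas.
\end{definition}

A pointwise definition changes at most one value of its function per stage. Note
that every formula has a width, which is at most twice its number of function
definitions.

\begin{example}[Reachability]\label{ex:reach}
For a function variable $s$, the formula
\[
  \mathrm{reach}(x,y)\ :=\
  \pfp\bigl[X:\ \vin=x\vee\exists z\,(z\in X\wedge\vin=s(z))\bigr]\ y\in X
\]
has width $0$. It says that $y=s^i(x)$ for some $i\ge0$. \qed
\end{example}

\section{Translating between automata, logic, and machines}\label{sec:translation}

We begin with the two upper bounds.

\begin{proposition}\label{prop:aut-tm}
Consider an automaton with $k$ registers, with or without own identifiers.
\begin{enumerate}
\item If it decides $P$ asynchronously, then $P\in\SPACE_k$.
\item If it decides $P$ synchronously, then $P$ is decidable with $kn\log m+O(n)$
  bits. In particular $P\in\SPACE_{2k}$, and $P\in\SPACE_k$ if $P$ is sparse.
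\end{enumerate}
In both cases, a round is simulated in polynomial time.
\end{proposition}

\begin{proof}
We store the registers in $kn\lceil\log n\rceil$ main cells and the states on an
auxiliary tape. The registers $\self$ need not be stored. Running the transition
maker at one node takes $O(\log n)$ further bits. For the first claim, simulate
the schedule that activates the nodes one at a time in cyclic order.

For the second, call a register of a particular node a \emph{slot}. In a
synchronous round, each counted slot $c$ of a node $v$ receives the old value of
a slot $\sigma(c)$ of $v$ or of a neighbor. We find $\sigma(c)$ by tracking where
the values of the inner registers came from, and record it in
$\lceil\log((k+1)(\deg v+1))\rceil$ bits. The position of this record can be
computed from the degrees. We also record the new states. By concavity of the
logarithm, and since $n\le2m$, the total space is at most
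\[
  kn\log n+kn\log(1+2m/n)+O(n)\ \le\ kn\log m+O(n).
\]

It remains to perform the copies in place, which we do by a variant of cycle
following (cf.~\cite{FMP95}). Mark the slots with $\sigma(c)\ne c$ as pending. We
maintain that $\sigma(c)$ has its old value whenever $c$ is pending. As long as
some pending slot is not the image of a pending slot, update it and remove its
mark. Afterwards the set $D$ of pending slots satisfies $D\subseteq\sigma(D)$, so
$\sigma$ permutes $D$. Rotate each cycle using one temporary value.

If $P$ is sparse, the machine first rejects all graphs with too many edges. \qed
\end{proof}

\begin{proposition}\label{prop:log-tm}
A property defined by a formula of width $k$ is in $\SPACE_k$.
\end{proposition}

\begin{proof}
We show by induction that a formula of width $k$ can be evaluated with
$kn\lceil\log n\rceil$ main cells and $O(n)$ auxiliary cells, given read-only
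access to the values of its free variables. Atoms, connectives, and node
quantifiers need only $O(\log n)$ additional auxiliary cells.

Consider \eqref{eq:pfp}, and let $c$ be its cost. A machine $M$ computes its
stages as follows. It keeps one table of $n\lceil\log n\rceil$ bits for each
function, and a second table for each function whose definition is not pointwise.
This makes $c$ tables. The pending change to a pointwise function takes
$O(\log n)$ bits, and the old and new sets take $O(n)$ bits. The machine computes
all changes from the old stage, evaluating the definitions recursively in the
remaining $(k-c)n\lceil\log n\rceil$ main cells. It then installs the changes, and
accepts if there were none.

By Lemma~\ref{lem:sipser}, we can decide in the same space whether $M$ accepts.
If so, we run $M$ to obtain the fixpoint, and otherwise we write down stage~$0$.
Then we evaluate $\psi$ in the remaining space. \qed
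\end{proof}

For the converse directions we use a sequential model that both automata and
formulas can simulate.

\begin{definition}[Column machine]
A \emph{$k$-column machine} runs on a graph together with an enumeration
$w_0,\dots,w_{n-1}$ of its nodes such that $w_0=0$. It has a finite control, a
\emph{head} placed on a node, and an \emph{accumulator} holding an identifier.
Every node has a \emph{mark} from a finite alphabet. Every node except $w_0$ has
$k$ \emph{cells}, each holding an identifier, and the $i$-th cells form the $i$-th
\emph{column}. Initially the head is on $w_0$, the accumulator holds $0$, all
marks are blank, and the first cell of each node $v\ne0$ holds $v$. The other
cells hold arbitrary identifiers. The instructions are:
\begin{enumerate}
\item[\textup{(I1)}] move the head from $w_i$ to $w_{(i+1)\bmod n}$;
\item[\textup{(I2)}] rewrite the mark of the current node, or branch on its mark,
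  on its label, on whether it is $w_0$, or on whether it has a neighbor with a
  given mark;
\item[\textup{(I3)}] load a cell of the current node into the accumulator, store
  the accumulator in such a cell, exchange the two, or branch on their comparison;
\item[\textup{(I4)}] halt with \yes{} or \no{}.
\end{enumerate}
A machine \emph{with own identifiers} can also load the identifier of the current
node. A machine is \emph{tidy} if, whenever the head moves, no two nodes other
than $w_0$ agree in both their mark and their first cell.
\end{definition}

Let $G_w$ be the graph obtained from $G$ by renaming each node $w_i$ to $i$.

\begin{proposition}\label{prop:tm-col}
Let $k\ge1$, and let $M$ be a Turing machine witnessing $P\in\SPACE_k$. We can
construct a tidy $k$-column machine that, for every enumeration $w$, decides
whether $G_w\in P$. We can also construct one with own identifiers that decides
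whether $G\in P$. Both take time polynomial in $n$ and the running time of~$M$.
\end{proposition}

\begin{proof}[sketch]
The marks provide $O(n)$ bits of ordinary memory. The first column always
contains each of $1,\dots,n-1$ once, except in the middle of a swap. So the
numeric value of any cell can be found by comparing it with the first column, and
any of these values can be copied from there. Each other column thus stores
$n\log n-O(n)$ bits. The first column stores as many in the order of its entries.
Appendix~\ref{app:tm-col} gives the full proof. \qed
\end{proof}

\begin{proposition}\label{prop:col-log}
Suppose that a $k$-column machine without own identifiers decides $P$ under the
enumeration $w_i=i$. Then we can construct a formula of width $k$ that defines
$P$. It has the form \eqref{eq:pfp}, with $k$ pointwise function definitions and
no nested fixpoint operators.
\end{proposition}

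\begin{proof}
Let $f_i(v)$ be the $i$-th cell of $v$; the values $f_i(0)$ are unused. The
position of the head and the accumulator are singleton sets $H$ and $A$. For each
mark there is a set containing the nodes with that mark. For each control state
$q$ there is a set $S_q$, equal to $V$ if $q$ is the current state and empty
otherwise.

Stage~$0$ is recognized by $H=\emptyset$. We map it to the initial configuration,
leaving all $f_i$ equal to the identity. Every later stage is mapped to the next
configuration, or to itself if the machine has halted. All tests and effects of
the instructions are first-order definable from the order, the graph, and these
variables. Cells change only at the node in $H$, so the function definitions can
be written in pointwise form with $Z=H$. The fixpoint is the halting
configuration, and $\psi$ says that $S_q$ is nonempty for an accepting state~$q$.
\qed
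\end{proof}

\begin{proposition}\label{prop:col-aut}
Let $k\ge2$. From a tidy $k$-column machine we can construct a cautious automaton
with $k$ registers that simulates it on some enumeration. The automaton has own
identifiers only if the machine does. It takes $O(n)$ rounds to start and $O(n)$
rounds per instruction. When the machine halts, one node halts with the same
answer, and no other node ever halts.
\end{proposition}

\begin{proof}[sketch]
The levels from Example~\ref{ex:election} determine a breadth-first spanning
tree, and the enumeration is its preorder. Since the root has no cells, two of
its registers are free. This pair of free registers travels with the head, and
the contents it displaces are shifted one step toward the root until the head
returns. One register of the pair is the accumulator. The other serves to address
a particular child by displaying its first cell, which is unambiguous because the
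machine is tidy. Appendix~\ref{app:col-aut} gives the full proof. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Conditions (a) and (b) each imply (c), by Propositions~\ref{prop:aut-tm}
and~\ref{prop:log-tm}. Assume (c). For the enumeration $w_i=i$ we have $G_w=G$,
so Propositions~\ref{prop:tm-col} and~\ref{prop:col-log} give~(b). None of these
implications uses invariance.

If $P$ is invariant, then $G_w\in P$ if and only if $G\in P$. Hence the first
column machine of Proposition~\ref{prop:tm-col} decides $P$ under every
enumeration. If $P$ is not invariant, we take the second one.
Proposition~\ref{prop:col-aut} turns the machine into a cautious automaton that
announces $P$, and Lemma~\ref{lem:sync} gives~(a).

Finally, the automaton in (a) also decides $P$ synchronously. Conversely, if $P$
is sparse, a synchronous automaton yields (c) by the second part of
Proposition~\ref{prop:aut-tm}. \qed
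\end{proof}

\section{Consequences}\label{sec:consequences}

A read-only register is a special case of an ordinary one. So
Theorem~\ref{thm:main} and Proposition~\ref{prop:aut-tm} give the following
extension of the theorem of~\cite{BBR19}.

\begin{corollary}\label{cor:union}
On ordered graphs, synchronous automata, asynchronous automata, and functional
fixpoint logic all specify exactly the properties in $\DSPACE(n\log n)$.
\end{corollary}

In particular, allowing arithmetic on identifiers would not let the automata
decide any new property. More registers do.

\begin{corollary}\label{cor:hierarchy}
For every $k\ge1$, there is an invariant property of unlabeled paths that is
decided by an asynchronous automaton with $k+1$ registers, but by no synchronous
automaton with $k$ registers, even with own identifiers. It has no defining
formula of width $k$.
\end{corollary}

\begin{proof}
We use the standard diagonalization for a fixed tape alphabet
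(cf.~\cite{Seiferas77}). Let $M_e$ be the machine whose description is the binary
expansion of $e$, and put $L=n\lceil\log n\rceil$. On a graph with $n$ nodes, a
machine $U$ computes the exponent $e$ of $2$ in $n$ and simulates $M_e$ on the
path $0,1,\dots,n-1$. It allots $kL+\lfloor L/2\rfloor$ main cells to the main
tape of $M_e$, and $\lfloor L/2\rfloor$ main cells to the rest of the
configuration of~$M_e$. It accepts if $M_e$ accepts within this space.

Let $P$ be the set of paths that $U$ does not accept. This property is invariant
and sparse, and it lies in $\SPACE_{k+1}$ by Lemma~\ref{lem:sipser}. Suppose that
$M_e$ witnesses $P\in\SPACE_k$. For a large $n$ with exponent $e$, the allotted
space suffices, so $M_e$ is wrong on the path with $n$ nodes. Thus
$P\notin\SPACE_k$. Now apply Theorem~\ref{thm:main} to $k+1$, and
Propositions~\ref{prop:aut-tm} and~\ref{prop:log-tm} to $k$. \qed
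\end{proof}

We next answer the question of~\cite{BBR19} about running time, at the level of
polynomial bounds. In a \emph{clocked} formula, every operator~\eqref{eq:pfp}
carries an integer $c\ge1$, and $\psi$ is evaluated in stage $n^c$ instead of the
fixpoint.

\begin{corollary}
Theorem~\ref{thm:main} remains true if automata must halt in polynomially many
rounds, formulas must be clocked, and Turing machines must also run in polynomial
time. On all ordered graphs, synchronous automata that halt in polynomially many
rounds are equivalent to clocked formulas.
\end{corollary}

\begin{proof}
The simulations in Lemma~\ref{lem:sync} and Propositions~\ref{prop:aut-tm},
\ref{prop:tm-col}, and~\ref{prop:col-aut} have polynomial overhead. In
Proposition~\ref{prop:col-log}, one stage corresponds to one instruction, so a
polynomial clock suffices. In Proposition~\ref{prop:log-tm}, a counter of
$O(\log n)$ bits replaces Lemma~\ref{lem:sipser}, and the running time is
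polynomial by induction. For the last claim, take the union over $k$. \qed
\end{proof}

For invariant properties, the order can be removed from the logic.

\begin{corollary}
A property is invariant and decided by some automaton if and only if it is
defined by a sentence $\exists s\,\varphi$, where $s$ ranges over unary functions
and $\varphi$ is a formula of functional fixpoint logic with equality but without
order.
\end{corollary}

\begin{proof}
Such a sentence defines an invariant property. This property is in
$\DSPACE(n\log n)$, since we can try all functions $s$ and evaluate $\varphi$ as
in Proposition~\ref{prop:log-tm}. So Corollary~\ref{cor:union} applies.

Conversely, let a formula $\chi$ define an invariant property. Let $\varphi$ say
that the relation $\mathrm{reach}$ of Example~\ref{ex:reach} is a linear order, and
that $\chi$ holds when its atoms $t<t'$ are interpreted by this order. Some $s$
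makes $\mathrm{reach}$ a linear order, namely a successor function that fixes the
last node. For every such $s$, the formula $\chi$ is evaluated on an isomorphic
copy of the graph, so its truth value is unchanged. \qed
\end{proof}

Finally, the equivalence of (a) and (c) does not extend to $k=1$.

\begin{proposition}\label{prop:one}
No synchronous automaton with one register, and without own identifiers, decides
whether $\lfloor\log n\rfloor$ is even.
\end{proposition}

\begin{proof}[sketch]
On a complete bipartite graph, the first time that any register changes, all
nodes of one side lose their identifiers and become indistinguishable. The
automaton cannot ensure that this is the smaller side. If the other side has
bounded size, only a bounded amount of memory remains.
Appendix~\ref{app:one} gives the full proof. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

From two registers on, each register per process is worth $n\log n$ bits of
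sequential space, up to $O(n)$, and one unit of width in the logic. Two questions
remain open.

First, we do not know whether synchronous automata with $k$ registers can exceed
$\SPACE_k$ on dense graphs. The direct way to exclude this would be to simulate a
synchronous round in place with $O(n)$ spare bits. Cook et al.~\cite{CGMPS25} show
that, under cryptographic assumptions, some maps of constant locality cannot be
computed in place with logarithmic spare space. Their result does not apply to
our setting, but it suggests that such a simulation would have to exploit special
features of transition makers.

Second, for properties that depend on the identifiers, our exact statement treats
the register $\self$ as free. Without this convention, it shows that asynchronous
automata with $k\ge3$ registers decide a class between $\SPACE_{k-1}$ and
$\SPACE_k$. We do not know whether the upper bound is attained.

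\begin{thebibliography}{99}

\bibitem{AV89}
S.~Abiteboul and V.~Vianu.
Fixpoint extensions of first-order logic and Datalog-like languages.
In \emph{LICS}, 1989.

\bibitem{ABG18}
C.~Aiswarya, B.~Bollig, and P.~Gastin.
An automata-theoretic approach to the verification of distributed algorithms.
\emph{Inf. Comput.}, 259, 2018.

\bibitem{Awerbuch85}
B.~Awerbuch.
Complexity of network synchronization.
\emph{J. ACM}, 32(4), 1985.

\bibitem{BBR19}
B.~Bollig, P.~Bouyer, and F.~Reiter.
Identifiers in registers: Describing network algorithms with logic.
In \emph{FoSSaCS}, 2019. arXiv:1811.08197.

\bibitem{Chang82}
E.~J.~H. Chang.
Echo algorithms: Depth parallel operations on general graphs.
\emph{IEEE Trans. Software Eng.}, 8(4), 1982.

\bibitem{CGMPS25}
J.~Cook, S.~Ghentiyala, I.~Mertz, E.~Pyne, and N.~Sheffield.
The structure of in-place space-bounded computation.
arXiv:2510.12005, 2025.

\bibitem{CGHE21}
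P.~Czerner, R.~Guttenberg, M.~Helfrich, and J.~Esparza.
Decision power of weak asynchronous models of distributed computing.
In \emph{PODC}, 2021. arXiv:2102.11630.

\bibitem{vEB89}
P.~van Emde Boas.
Space measures for storage modification machines.
\emph{Inf. Process. Lett.}, 30(2), 1989.

\bibitem{ER20}
J.~Esparza and F.~Reiter.
A classification of weak asynchronous models of distributed computing.
In \emph{CONCUR}, 2020. arXiv:2007.03291.

\bibitem{FMP95}
F.~E. Fich, J.~I. Munro, and P.~V. Poblete.
Permuting in place.
\emph{SIAM J. Comput.}, 24(2), 1995.

\bibitem{GR09}
R.~Guerraoui and E.~Ruppert.
Names trump malice: Tiny mobile agents can tolerate Byzantine failures.
In \emph{ICALP}, 2009.

\bibitem{Hella15}
L.~Hella, M.~J\"arvisalo, A.~Kuusisto, J.~Laurinharju, T.~Lempi\"ainen,
K.~Luosto, J.~Suomela, and J.~Virtema.
Weak models of distributed computing, with connections to modal logic.
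\emph{Distributed Comput.}, 28(1), 2015.

\bibitem{Immerman91}
N.~Immerman.
$\mathrm{DSPACE}[n^k]=\mathrm{VAR}[k+1]$.
In \emph{Structure in Complexity Theory}, 1991.

\bibitem{Kuusisto13}
A.~Kuusisto.
Modal logic and distributed message passing automata.
In \emph{CSL}, 2013.

\bibitem{Lehmer60}
D.~H. Lehmer.
Teaching combinatorial tricks to a computer.
In \emph{Proc. Sympos. Appl. Math.}, volume~10, 1960.

\bibitem{Moore59}
E.~F. Moore.
The shortest path through a maze.
In \emph{Proc. Internat. Sympos. on the Theory of Switching}, 1959.

\bibitem{Munro86}
J.~I. Munro.
An implicit data structure supporting insertion, deletion, and search in
$O(\log^2 n)$ time.
\emph{J. Comput. Syst. Sci.}, 33(1), 1986.

\bibitem{Reiter17}
F.~Reiter.
Asynchronous distributed automata: A characterization of the modal mu-fragment.
In \emph{ICALP}, 2017.

\bibitem{Seiferas77}
J.~I. Seiferas.
Relating refined space complexity classes.
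\emph{J. Comput. Syst. Sci.}, 14(1), 1977.

\bibitem{Sipser80}
M.~Sipser.
Halting space-bounded computations.
\emph{Theor. Comput. Sci.}, 10, 1980.

\bibitem{Vardi82}
M.~Y. Vardi.
The complexity of relational query languages.
In \emph{STOC}, 1982.

\end{thebibliography}

\appendix

\section{Election automaton}\label{app:election}

We prove Lemma~\ref{lem:election}. Say that a node \emph{holds} $a$ if its
register $r_2$ contains~$a$. The value of $r_2$ never increases, so each node
holds $a$ during at most one interval of time, and its level is constant during
that interval. Say that a node \emph{finishes} $a$ if it becomes done while
holding $a$.

\paragraph{Only node $0$ is elected.}
Suppose that node $a$ is elected, which means that it finishes $a$. Let $X$ be the
set of nodes that ever hold~$a$. We claim that every $v\in X$ finishes $a$, and
does so no later than node $a$. We use induction on the time at which $v$
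acquires~$a$. The claim is clear for $v=a$.

Any other $v\in X$ copied $a$ from a neighbor $u$ that acquired it earlier. By
induction, $u$ finishes $a$. At that moment, Rule~3 ensures that $v$ holds $a$.
Hence $v$ still has the level it took from $u$, namely $u.\level+1$, and Rule~3
ensures that $v$ is done. Its flag was cleared when it acquired $a$, so $v$ has
finished $a$ before $u$. This proves the claim.

When a node finishes $a$, all its neighbors hold $a$. So $X$ is closed under
adjacency, and $X=V$. Since node $0$ only ever holds $0$, we get $a=0$. Moreover,
all nodes have finished $0$ when $0$ is elected, and they stay done because $0$ is
never replaced.

\paragraph{Node $0$ is elected.}
A node that holds $0$ never enters a writing state. By induction on $i$, after
$i$ phases the nodes holding $0$ are exactly those at distance at most $i$ from
node~$0$, and their levels are their distances modulo three. So after fewer than
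$n$ phases, all nodes hold $0$. From then on, the neighbors of $v$ with level
$v.\level+1$ are exactly those that are farther from $0$ than $v$. Rule~3 now sets
the flags layer by layer, starting with the farthest one, and reaches node $0$
within $n$ more phases. \qed

\section{From Turing machines to column machines}\label{app:tm-col}

We prove Proposition~\ref{prop:tm-col}. Every routine below takes a number of
instructions polynomial in $n$.

\subsection{Simulating the input and auxiliary tapes}

We let marks be tuples. Some components are flags that serve as a fixed number of
\emph{pebbles}, and the others form a tape of length $n$ over any fixed alphabet.
The head moves only cyclically, but it can find the predecessor of a pebbled node
by trying all candidates with a second pebble. Thus the column machine can carry
out any computation with $O(n)$ bits of memory, with polynomial overhead and
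without touching the accumulator or the cells. This accounts for the auxiliary
tapes of $M$ and for counters, including the head positions of $M$.

By counting, the machine can put a pebble on $w_i$ for any given $i$. With (I2),
it can then read the label of $w_i$ and test whether $w_i$ and $w_j$ are adjacent.
So it can compute any symbol of the input $G_w$.

\subsection{Operations on cells}

Put $N=n-1$, and let $a_i$ be the content of the first cell of $w_i$. Outside the
third routine below, $a_1,\dots,a_N$ will be a permutation of $1,\dots,N$, as it
is initially.

\paragraph{Reading a cell.}
Load the cell, and count the indices $i$ such that $a_i$ is at most the
accumulator. The count is the numeric value of the cell.

\paragraph{Writing a value $b\in\{1,\dots,N\}$ outside the first column.}
Find the index $i$ with $a_i=b$ by reading. Load $a_i$, move to the target cell,
and store.

\paragraph{Swapping $a_i$ and $a_j$.}
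Put different pebbles on $w_i$ and $w_j$. Load $a_i$, move to $w_j$, exchange the
accumulator with its first cell, move to $w_i$, and store.

\medskip
Two first cells are equal only during the second trip of a swap, and then the two
nodes have different marks. Hence the machine is tidy.

A machine with own identifiers can also load $w_i$ and determine its numeric
value by the same count. It can therefore find the index of any given node, and
compute the symbols of the input $G$ instead of $G_w$.

\subsection{Simulating the main tape}

A cell outside the first column, with content $b$, stores the
$\lfloor\log N\rfloor$ bits of $b-1$. Such bits can be inspected and changed by
reading and writing.

For the first column we store information in the order of the entries, as in
implicit data structures~\cite{Munro86}. We use the Lehmer code~\cite{Lehmer60}
\[
  d_i=\bigl|\{\,j:1\le j<i,\ a_j<a_i\,\}\bigr|\ \in\ \{0,\dots,i-1\},
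  \qquad 1\le i\le N,
\]
whose digits can be computed by reading. Suppose that $d_i<i-1$. Let $a_j$ be the
smallest of $a_1,\dots,a_{i-1}$ that exceeds $a_i$, and swap $a_i$ with $a_j$.
These two values are consecutive in the sorted list of $a_1,\dots,a_i$. So $d_i$
increases by one, the relative order of the first $i-1$ entries is preserved, and
$d_1,\dots,d_{i-1}$ are unchanged. For $l>i$, both $a_l$ and the set
$\{a_1,\dots,a_{l-1}\}$ are unchanged, and hence so is $d_l$. Symmetrically, a
positive $d_i$ can be decreased by one. Thus each digit can be set to any value in
its range without affecting the others. We use $d_i$ to store
$\lfloor\log i\rfloor$ bits.

Altogether the columns store
\[
  (k-1)N\lfloor\log N\rfloor+\sum_{i=1}^{N}\lfloor\log i\rfloor
  \ \ge\ kN\log N-(k+2)N\ =\ kn\log n-O(n)
\]
bits, where we used $N!\ge(N/e)^N$. The remaining $O(n)$ bits of the main tape are
kept in the marks. The location of any given bit can be computed with counters.
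The column machine first sets all stored bits to zero, and then simulates $M$ step
by step. \qed

\section{From column machines to automata}\label{app:col-aut}

We prove Proposition~\ref{prop:col-aut} by describing the synchronous run. The
transition maker always skips the registers of writing neighbors, and a node
enters a writing state one round before it changes a register. So the automaton
is cautious by construction. The protocol will never need to consult the
registers of a writing neighbor.

\subsection{The tree and the representation}

The automaton first runs Example~\ref{ex:election}. When node $0$ is elected, it
becomes the \emph{head}. A node stops applying the election rules when it first
becomes the head or its partner, as defined below. By Lemma~\ref{lem:election},
any node still applying them is done and has $r_2=0\ne r_1$. Such a node never
finds a smaller value and is never elected, so the rules have no further effect.
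All levels stay fixed from now on.

The \emph{parent} of a node $u\ne0$ is its first neighbor of level $u.\level-1$.
The parent is one step closer to $0$ than $u$, so this defines a spanning tree
rooted at~$0$. Order the children of each node by their identifiers, and let
$w_0,\dots,w_{n-1}$ be the preorder of the tree. In every round, each node sets a
flag $\mathit{child}$ to indicate whether its parent is currently the head. A new
head waits for one round, after which it can recognize its children by this flag.

Suppose that the head is at $x$, and let $0=v_0,\dots,v_d=x$ be the tree path to
$x$. We represent the configuration of the column machine as follows.
\begin{enumerate}
\item[(R1)] Exactly the nodes $v_0,\dots,v_d$ have the flag $\mathit{path}$. Only
  $x$ has the flag $\mathit{head}$, and it stores the control state.
\item[(R2)] Each node keeps its label and mark in its state, and its cells
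  $3,\dots,k$ in $r_3,\dots,r_k$. A node off the path keeps its first two cells in
  $r_1,r_2$. For $1\le i\le d$, the first two cells of $v_i$ are in the registers
  $r_1,r_2$ of $v_{i-1}$.
\item[(R3)] The accumulator is in $x.r_1$, and $x.r_2$ is free.
\end{enumerate}
After the election, these conditions hold for $d=0$ and represent an initial
configuration. Since $v_i$ has distance $i$ from $0$, the parent of $x\ne0$ is the
only neighbor of $x$ with the flag $\mathit{path}$.

\subsection{Instructions that do not move the head}

Suppose that exactly one node $y$, a neighbor of $x$, has the flag
$\mathit{partner}$. Then any fixed sequence of assignments among the registers of
$x$ and $y$ can be carried out in a bounded number of rounds. The head announces
the assignments one at a time in its state. The receiving node enters a writing
state. In the next round it copies the value, either from itself or from the other
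node, which it recognizes by its flag, and then acknowledges. Only one node is
writing at any time. The partner drops its flag when the sequence is complete.

The head can make its parent the partner by requesting that its neighbor with the
flag $\mathit{path}$ respond. By (R2), every cell of $x$ is at $x$ or at its
parent. So a load or store is one assignment, an exchange is three assignments
through $x.r_2$, and a comparison is one scan. This implements (I3). The own
identifier is loaded by $x.r_1\gets x.\self$. Instructions (I2) involve only the
states of $x$ and its neighbors, and $x$ is the root exactly if no neighbor has
the flag $\mathit{path}$. For (I4), the head enters a halting state.

\subsection{Moving the head}

A \emph{handover} from the head $x$ to its partner $y$ consists of the assignments
\[
  x.r_2\gets y.r_2,\qquad y.r_2\gets x.r_1,\qquad
  x.r_1\gets y.r_1,\qquad y.r_1\gets y.r_2 ,
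\]
after which $y$ takes over the flag $\mathit{head}$ and the control state. As a
result, $x$ holds the former values of $y.r_1$ and $y.r_2$, the accumulator is in
$y.r_1$, and $y.r_2$ is free.

\paragraph{Stepping up.}
The head $x$ performs a handover to its parent. This returns the first two cells
of $x$ to its own registers. Then $x$ drops the flag $\mathit{path}$ and raises a
flag $\mathit{last}$. Conditions (R1)--(R3) hold again.

\paragraph{Stepping down.}
The head selects a child $y$: either its first child, or its first child after the
one flagged $\mathit{last}$. In one scan it finds $y$, copies $y.r_1$ into
$x.r_2$, and records the mark of $y$ in its state. It then leaves its writing
state and issues a call. Each child compares its own $r_1$ and mark with those
displayed by $x$, and becomes the partner if both agree. The children of $x$ are
off the path, so by (R2) their registers $r_1$ contain their own first cells. Since
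the column machine is tidy, $y$ is the only child that answers. Now $x$ performs a
handover to $y$, and $y$ raises the flag $\mathit{path}$. Again (R1)--(R3) hold.

\medskip
The flag $\mathit{last}$ is cleared, on a signal from the head, as soon as the
head has selected a child or found that there is none to select.

To execute (I1), the head steps down to its first child if it has one. Otherwise
it steps up until it reaches a node with a child after the one just left, and
steps down to that child. If it reaches the root and finds no such child, it
stays there. This leads from $w_i$ to $w_{(i+1)\bmod n}$ in $O(n)$ rounds. The
represented marks and cells do not change on the way, so tidiness applies at the
step down. \qed

\section{Automata with one register}\label{app:one}

We prove Proposition~\ref{prop:one}. Suppose that an automaton with one register
decides whether $\lfloor\log n\rfloor$ is even. Then its verdict is not constant
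as $n$ ranges over any infinite arithmetic progression. We will use the following
fact twice: if $h$ maps a set with at most $K$ elements to itself, then
$h^{j\cdot K!}=h^{K!}$ for all $j\ge1$.

Run the automaton on the unlabeled complete bipartite graph with sides
$\{0,\dots,a-1\}$ and $\{a,\dots,a+b-1\}$. Call a configuration \emph{fresh} if
every node holds its own identifier and all nodes on the same side have the same
state. The initial configuration is fresh.

\paragraph{While the configuration is fresh.}
A node reads its own identifier, followed by an increasing sequence of identifiers
that lie all above it or all below it and come with the same state. Nodes on the
same side see the same comparisons. So they enter the same state, and either they
all keep their identifiers or they all copy the identifier of the same neighbor.

Summarize the situation of the transition maker by its inner state, the set of
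defined inner registers, and the order type of their values together with the
node's own identifier. There are finitely many summaries. Reading one more
neighbor transforms the summary by a map that depends only on the side and on the
neighbors' state. Hence there is a $p\ge1$ with the following property. If $a$ and
$b$ are multiples of $p$, then the new states, and whether each side keeps its
identifiers, are determined by the old states alone.

From now on, let $a$ and $b$ be positive multiples of $p$. If the run stayed fresh
until it halts, the verdict would be the same for all such $a$ and $b$, which is
impossible. So there is a first round $t$ in which some side $S$ overwrites its
identifiers. Both $t$ and the choice of $S$ are independent of $a$ and $b$. Fix the
size of the other side $S'$ to be $p$, and let $|S|$ vary.

\paragraph{After round $t$.}
All nodes of $S$ now have the same local configuration. They have the same
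neighbors, so this remains true forever. At most one identifier from $S$ survives,
namely one copied by $S'$ in round $t$. It lies below all identifiers of $S'$ or
above all of them, depending only on which side $S$ is. Denote it by $\star$, and
denote the identifiers of $S'$ by their ranks $1,\dots,p$. In this notation, the
local configurations after round $t$ do not depend on $|S|$. Indeed, the nodes of
$S$ have read $p+1$ values of a fixed order type, and the nodes of $S'$ hold either
their own identifiers or $\star$.

In each later round, a node of $S$ reads its own local configuration and those of
the $p$ nodes of $S'$. A node of $S'$ reads its own local configuration followed by
$|S|$ copies of a single one. Its transition maker thus iterates a map $|S|$ times
on the finite set of inner states and inner register contents over
$\{\star,1,\dots,p\}$. By the fact above, there is a multiple $p'$ of $p$ such that
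all these iterations give the same results whenever $|S|$ is a positive multiple of
$p'$. By induction on the rounds, the verdict is the same for all $n=p+jp'$ with
$j\ge1$. This is a contradiction. \qed

\end{document}
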